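\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\DeclareMathOperator {\rk}{rk}
\DeclareMathOperator {\cork}{cork}
\DeclareMathOperator {\tr}{tr}
\DeclareMathOperator {\cl}{cl}
\DeclareMathOperator {\width}{width}

\newcommand {\RR}{{\mathbb R}}
\newcommand {\ZZ}{{\mathbb Z}}
\newcommand {\QQ}{{\mathbb Q}}
\newcommand {\CC}{{\mathbb C}}
\newcommand {\PP}{{\mathbb P}}
\newcommand {\calO}{{\mathcal O}}
\newcommand {\calF}{{\mathcal F}}
\newcommand {\calG}{{\mathcal G}}
\newcommand {\pair}[2]{\langle #1,#2\rangle}

\newtheorem {theorem}{Theorem}[section]
\newtheorem {lemma}[theorem]{Lemma}
\newtheorem {corollary}[theorem]{Corollary}
\theoremstyle {definition}
\newtheorem {definition}[theorem]{Definition}
\newtheorem {example}[theorem]{Example}
\newtheorem {notation}[theorem]{Notation}
\theoremstyle {remark}
\newtheorem {remark}[theorem]{Remark}

\begin{document}

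\title {The Bogomolov inequality for tropical vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Bogomolov inequality for tropical vector bundles on toric varieties, in every dimension and for every matroid, realizable or not: if a bundle has no destabilizing quotient with respect to a tropical curve $C$, then its discriminant is non-negative on the sum of $C$ with any tropical curve. On surfaces this is the usual inequality $2rc_2\geq(r-1)c_1^2$. We deduce that stable tropical vector bundles with given Chern classes are bounded, and we determine the Chern roots of semistable bundles with vanishing discriminant. Next we prove a Hodge index theorem with values in Hadamard spaces. It gives the inequality on complete intersection surfaces for modular matroids; without modularity this version is false. Finally we show that the inequality on sums of curves also holds for all algebraic vector bundles on a smooth projective toric variety that are semistable with respect to a movable curve class.
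\end{abstract}

\maketitle

\section{Tropical vector bundles and stability} \label{sec-bundles}

This section sets up tropical vector bundles, their Chern classes and their stability. It also introduces the pairing of filtrations on which our main result, theorem \ref{thm-main}, rests.

\begin{notation}
Let $N$ be a lattice of rank $n\geq2$, let $T=N\otimes\CC^*$, and let $\Sigma$ be the fan in $N_\RR$ of a smooth projective toric variety $X$. For a ray $\rho$ of $\Sigma$ we write $v_\rho$ for its primitive generator and $D_\rho$ for its divisor. The function $x_\rho:N_\RR\to\RR$ is linear on every cone, equals $1$ at $v_\rho$ and vanishes on all other rays.

By $M$ we denote a loopless matroid of finite rank $r$. Its ground set may be infinite. For flats $F,G$ we write $F\vee G=\cl(F\cup G)$ and $\cork F=r-\rk F$. A flat is \emph{proper} if $0<\rk F<r$. The matroid is \emph{modular} if $\rk(F\vee G)+\rk(F\cap G)=\rk F+\rk G$ for all flats $F,G$.
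\end{notation}

\begin{definition}[Filtrations]
For an ordered basis $b=(b_1,\ldots,b_r)$ of $M$ and $x\in\RR^r$ let $b(x)$ be the decreasing family of flats
$$b(x)_t=\cl\{b_k \mid x_k\geq t\},\qquad t\in\RR.$$
Such a family $\varphi=b(x)$ is called a \emph{filtration} of $M$. The set $B(M)$ of all filtrations is the support of the Bergman fan of $M$. The numbers $x_k$ are the \emph{weights} of $\varphi$; up to order they are determined by the ranks of the $\varphi_t$. We put $\tr\varphi=\sum x_k$ and $\width\varphi=\max x_k-\min x_k$. For a flat $F$ the flats $\varphi_t\vee F$ define a filtration $\varphi/F$ of the contraction $M/F$.
\end{definition}

\begin{definition}[Tropical vector bundles] \label{def-bundle}
A \emph{tropical vector bundle} $E=(M,\Phi)$ of rank $r$ on $X$ is a map $\Phi:N_\RR\to B(M)$ with the following property: for every maximal cone $\sigma$ there are a basis $b$ and an integer linear map $u_\sigma:N_\RR\to\RR^r$ such that $\Phi(v)=b(u_\sigma(v))$ for all $v\in\sigma$. The weights of $\Phi(v)$ are the \emph{Chern roots} of $E$ at $v$.
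\end{definition}

\begin{remark}
Tropical vector bundles and their Chern classes first appear in \cite{A12}. The bundles considered there split on simply connected cycles. Definition \ref{def-bundle} avoids this and is due to Khan and Maclagan \cite{KhM} and to Kaveh and Manon \cite{KaM}. (In \cite{KhM} the matroid also carries a valuation, which plays no role here.) Equivalently, one prescribes filtrations $\Phi(v_\rho)$ with integer weights such that those belonging to any one cone can be written in a common basis. If $M$ is the matroid of all lines in a vector space, this is Klyachko's description of toric vector bundles \cite{K90}.
\end{remark}

\begin{definition}[Chern classes and discriminant]
The $k$-th elementary symmetric function of the Chern roots of $E$ is a piecewise polynomial on $\Sigma$, hence a polynomial in the $x_\rho$. Substituting $D_\rho$ for $x_\rho$ gives the \emph{Chern class} $c_k(E)\in A^k(X)$ (cf. \cite{KaM} and \cite[definition 2.1]{A12}). The \emph{discriminant} of $E$ is
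$$\Delta(E)=2r\,c_2(E)-(r-1)\,c_1(E)^2.$$
\end{definition}

Two filtrations of a matroid need not have a common basis. We can still pair them if we use joins only:

\begin{definition}[Pairing of filtrations] \label{def-pairing}
For $x,y\in\RR^r$ let
$$\pair xy=\sum_{k<l}(x_k-x_l)(y_k-y_l)=r\sum_k x_ky_k-\sum_k x_k\sum_k y_k.$$
This form is positive semidefinite with kernel $\RR\cdot(1,\ldots,1)$. For $\varphi,\psi\in B(M)$ let
$$\pair\varphi\psi=\iint\big(r\cork(\varphi_s\vee\psi_t)-\cork\varphi_s\cdot\cork\psi_t\big)\,ds\,dt.$$
The integrand vanishes unless both flats are proper. We write $|x|^2=\pair xx$ and $|\varphi|^2=\pair\varphi\varphi$.
\end{definition}

The pairing is positively homogeneous in the weights of each argument. For $\varphi=b(x)$ and $\psi=b(y)$ the integrand is $\sum_{k<l}(1_{x_k<s}-1_{x_l<s})(1_{y_k<t}-1_{y_l<t})$, so
\begin{equation} \label{eq-basis}
\pair{b(x)}{b(y)}=\pair xy.
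\end{equation}
If $v$ and $w$ lie in a common cone of $\Sigma$, this gives
\begin{equation} \label{eq-bilinear}
\pair{\Phi(v)}{\Phi(w)}=\sum_{\rho,\rho'}\pair{\Phi(v_\rho)}{\Phi(v_{\rho'})}\,x_\rho(v)\,x_{\rho'}(w).
\end{equation}
The piecewise polynomial defining $\Delta(E)$ is $-|\Phi(v)|^2$, and therefore
\begin{equation} \label{eq-disc}
\Delta(E)=-\sum_{\rho,\rho'}\pair{\Phi(v_\rho)}{\Phi(v_{\rho'})}\,D_\rho\cdot D_{\rho'}.
\end{equation}

The next lemma imitates the retraction of a building onto an apartment. It is built on the Jordan--H\"older permutation of two flags in a semimodular lattice (cf. \cite{Ab91}).

\begin{lemma} \label{lemma-retraction}
For every ordered basis $b$ there is a map $\pi_b:B(M)\to\RR^r$ such that
\begin{enumerate}
\item[(a)] the coordinates of $\pi_b\varphi$ are the weights of $\varphi$, and $\pi_b(b(x))=x$,
\item[(b)] $\pair\varphi\psi\leq\pair{\pi_b\varphi}{\pi_b\psi}$ for all $\varphi,\psi\in B(M)$,
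\item[(c)] equality holds in (b) if $\varphi=b(x)$ with $x_1\geq\ldots\geq x_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_k=\cl\{b_1,\ldots,b_k\}$ and put $J(F)=\{k\mid b_k\in F\vee G_{k-1}\}$ for a flat $F$. The chain $F\vee G_k$ goes up by one exactly at the indices $k\notin J(F)$, so $\#J(F)=\rk F$. As $J$ preserves inclusions, there is a unique vector $\pi_b\varphi$ with
$$\{k\mid(\pi_b\varphi)_k\geq t\}=J(\varphi_t)\quad\text{for all }t.$$
Together with $J(\cl\{b_k\mid k\in S\})=S$ this proves (a). For any two flats we have $J(F\vee F')\supseteq J(F)\cup J(F')$, hence
$$\cork(F\vee F')\leq r-\#\big(J(F)\cup J(F')\big).$$
Thus the integrand for $(\varphi,\psi)$ is at most the one for $(b(\pi_b\varphi),b(\pi_b\psi))$, and (b) follows from \eqref{eq-basis}. In case (c) every $\varphi_s$ is some $G_m$, and $J(G_m\vee F')=\{1,\ldots,m\}\cup J(F')$.
\end{proof}

\begin{corollary} \label{cor-three}
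For all $\varphi,\psi,\chi\in B(M)$ we have
$$\Theta(\varphi,\psi;\chi):=|\varphi|^2+|\psi|^2+|\chi|^2+2\pair\varphi\psi-2\pair\varphi\chi-2\pair\psi\chi\geq0.$$
If $\Theta(\varphi,\psi;\chi)=0$, then $\pair\chi\omega=\pair\varphi\omega+\pair\psi\omega$ for $\omega\in\{\varphi,\psi,\chi\}$.
\end{corollary}
\begin{proof}
Write $\varphi=b(x)$ with decreasing $x$ and let $\pi=\pi_b$. By lemma \ref{lemma-retraction} the map $\pi$ preserves all pairings in $\Theta$ except possibly the last one. So
$$\Theta(\varphi,\psi;\chi)=|\pi\varphi+\pi\psi-\pi\chi|^2+2\big(\pair{\pi\psi}{\pi\chi}-\pair\psi\chi\big)$$
is a sum of two non-negative terms. If both vanish, then all pairings are preserved and $\pi\chi=\pi\varphi+\pi\psi$ modulo $(1,\ldots,1)$.
\end{proof}

We now turn to stability:

\begin{definition}[Tropical curves] \label{def-curves}
A \emph{tropical curve} is a finite family $C=(v_1,\ldots,v_p)$ of vectors in $N$ with sum zero, i.e.\ a balanced fan of dimension one whose rays may be repeated. We regard the $v_i$ as homomorphisms $\CC^*\to T$ and choose distinct points $z_i\in\CC$. Then $\gamma_C(z)=\prod_iv_i(z-z_i)$ defines a morphism $\gamma_C:\PP^1\to X$ that sends $\PP^1\setminus\{z_1,\ldots,z_p\}$ to $T$. Its degree on $D_\rho$ is $\sum_ix_\rho(v_i)$.

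An integral curve class $\alpha$ on $X$ is \emph{movable} if $D_\rho\cdot\alpha\geq0$ for all $\rho$. It is then represented by the tropical curve $C_\alpha$ that contains each $v_\rho$ exactly $D_\rho\cdot\alpha$ times.
\end{definition}

\begin{definition}[Stability] \label{def-stability}
For a tropical curve $C$ and a flat $F$ let
$$\deg_CE=\sum_i\tr\Phi(v_i),\qquad\deg_C(E/F)=\sum_i\tr\big(\Phi(v_i)/F\big),$$
$$\delta_C(F)=r\deg_C(E/F)-\cork F\cdot\deg_CE\in\ZZ.$$
We call $E$ \emph{$C$-semistable} if $\delta_C(F)\geq0$ for all proper flats $F$, i.e.\ if no quotient has smaller slope than $E$. If all these inequalities are strict, $E$ is \emph{$C$-stable}. For an ample divisor $H$, \emph{$H$-(semi)stable} refers to $C=C_{H^{n-1}}$.
\end{definition}

\begin{remark} \label{remark-stability}
If $E$ is a tropicalization of a toric vector bundle, then $\deg_{C_\alpha}(E/F)$ is the degree of a quotient sheaf. So every tropicalization of a slope (semi)stable toric vector bundle is (semi)stable.

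In \cite{KhM} stability is tested on the restrictions $E|_F$, whose filtrations are $\Phi(v)_t\cap F$. Semimodularity gives $\deg_C(E|_F)+\deg_C(E/F)\leq\deg_CE$, with equality if $M$ is modular. Hence definition \ref{def-stability} implies the condition of \cite{KhM}, and the two agree for modular matroids. Example \ref{ex-restrictions} shows that restrictions alone do not control the discriminant.
\end{remark}

\begin{example} \label{ex-restrictions}
Let $X$ be the blow-up of $\PP^2$ in a point. Let $D_\pm$ be the disjoint invariant curves with $D_\pm^2=\pm1$, and let $H=5D_+-4D_-$. Take the uniform matroid of rank $3$ on $\{1,2,3,4\}$. On the ray of $D_+$ give the flat $\{1,2\}$ weight $3$, on the ray of $D_-$ give $\{3,4\}$ weight $2$, and let all other weights be zero. Then $E$ has slope $46/3$, and its restrictions to proper flats have the smaller slopes $15$, $8$ and $23/2$. Nevertheless $\Delta(E)=-18+8<0$ by \eqref{eq-disc}. The quotient $E/\{1,2\}$ has slope $8$, so $E$ is not $H$-semistable.
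\end{example}

\begin{example}
There are stable bundles that are realizable over no field. Let $M$ be the V\'amos matroid, of rank $4$ on eight points. Let $C=(v_1,\ldots,v_8)$ consist of distinct primitive vectors in $\ZZ^2$, and choose $\Sigma$ so that they span pairwise non-adjacent rays. Let $\Phi(v_i)$ give weight $1$ to the $i$-th point, and let all other weights be zero. Then $\delta_C(F)=8\rk F-4\,\#F>0$ for every proper flat $F$.
\end{example}

\begin{lemma} \label{lemma-delta}
For every $\psi\in B(M)$ we have $\sum_i\pair{\Phi(v_i)}\psi=-\int\delta_C(\psi_t)\,dt$.
\end{lemma}
\begin{proof}
We have $\tr\varphi=\int(r\cdot1_{s>0}-\cork\varphi_s)\,ds$, and the same formula holds in $M/F$. Hence
$$r\tr(\varphi/F)-\cork F\cdot\tr\varphi=-\int\big(r\cork(\varphi_s\vee F)-\cork\varphi_s\cdot\cork F\big)\,ds.$$
Put $\varphi=\Phi(v_i)$ and $F=\psi_t$, sum over $i$ and integrate over $t$.
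\end{proof}

\section{The Bogomolov inequality} \label{sec-bogomolov}

In this section we prove the main theorem and derive its consequences. We first need the surfaces on which the discriminant will be evaluated:

\begin{definition}[Sums of curves] \label{def-sum}
Let $C=(v_i)$ and $C'=(w_j)$ be tropical curves and consider the rational map
$$f:\PP^1\times\PP^1\dashrightarrow X,\qquad f(z,z')=\gamma_C(z)\cdot\gamma_{C'}(z').$$
The \emph{boundary} of $\PP^1\times\PP^1$ consists of the curves $\{z_i\}\times\PP^1$, labelled by $v_i$, and the curves $\PP^1\times\{z_j'\}$, labelled by $w_j$. When we blow up a node of the boundary, we add the exceptional curve to the boundary and label it by the sum of the two labels at that node. In this way the pull-back of a character $u$ of $T$ always has order $u(v_B)$ along the boundary curve $B$ with label $v_B$.

Blow-ups over a node correspond to stellar subdivisions of the quadrant $\RR_{\geq0}^2$. Finitely many of them refine the preimage of $\Sigma$ under $(s,t)\mapsto sv_i+tw_j$. So we reach a surface $Y$ on which the labels of any two intersecting boundary curves lie in a common cone of $\Sigma$. Then $f:Y\to X$ is a morphism and
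\begin{equation} \label{eq-pullback}
f^*D_\rho=\sum_Bx_\rho(v_B)\,B.
\end{equation}
We define the \emph{sum} of $C$ and $C'$ to be $C*C'=f_*[Y]\in A_2(X)$.
\end{definition}

Further blow-ups do not change this class, and by \eqref{eq-pullback} it does not depend on the points $z_i,z_j'$. Its tropical counterpart is the push-forward of $C\times C'$ along the addition map of $N_\RR$.

We can now state our main result:

\begin{theorem}[Bogomolov inequality] \label{thm-main}
Let $E=(M,\Phi)$ be a tropical vector bundle on $X$, and let $C=(v_i)$ and $C'=(w_j)$ be tropical curves. Then
$$\Delta(E)\cdot(C*C')\ \geq\ 2\sum_j\sum_{t\in\ZZ}\delta_C\big(\Phi(w_j)_t\big).$$
In particular, if $E$ is $C$-semistable, then $\Delta(E)\cdot(C*C')\geq0$ for every $C'$.
\end{theorem}
\begin{proof}
For every surface $S$ obtained from $\PP^1\times\PP^1$ by blowing up nodes of the boundary we put
$$Q(S)=\sum_{B,B'}\pair{\Phi(v_B)}{\Phi(v_{B'})}\,B\cdot B',$$
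where the sum runs over all ordered pairs of boundary curves.

On $Y$ only pairs whose labels lie in a common cone contribute. Hence \eqref{eq-bilinear}, \eqref{eq-disc} and \eqref{eq-pullback} give
$$Q(Y)=-\Delta(E)\cdot(C*C').$$
On $\PP^1\times\PP^1$ we use lemma \ref{lemma-delta} and the integrality of the weights of $\Phi(w_j)$ to get
$$Q(\PP^1\times\PP^1)=2\sum_{i,j}\pair{\Phi(v_i)}{\Phi(w_j)}=-2\sum_j\sum_{t\in\ZZ}\delta_C\big(\Phi(w_j)_t\big).$$
Now let $S'\to S$ be the blow-up of a node $B\cap B'$. It lowers each of $B^2$, $B'^2$ and $B\cdot B'$ by one. The exceptional curve has self-intersection $-1$ and meets $B$ and $B'$ once each. Therefore
\begin{equation} \label{eq-blowup}
Q(S')=Q(S)-\Theta\big(\Phi(v_B),\Phi(v_{B'});\Phi(v_B+v_{B'})\big).
\end{equation}
Corollary \ref{cor-three} now gives $Q(Y)\leq Q(\PP^1\times\PP^1)$, which is the claim.
\end{proof}

\begin{example}
Let $X=\PP^n$ and let $C=C'$ consist of the $n+1$ ray generators. Then no blow-up is needed, so theorem \ref{thm-main} is an equality for every $E$. For the tangent bundle of $\PP^2$ both sides equal $6$.
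\end{example}

\begin{corollary} \label{cor-surfaces}
Let $X$ be a surface or a projective space, and let $H$ be ample. Then every $H$-semistable tropical vector bundle satisfies $\Delta(E)\cdot H^{n-2}\geq0$. The inequality is strict if $E$ is $H$-stable and $r\geq2$.
\end{corollary}
\begin{proof}
Let $C=C'=C_{H^{n-1}}$. The values of the logarithmic derivative $\sum_iv_i/(z-z_i)$ of $\gamma_C$ span $N_\CC$, so the image of $f$ is a surface. As $A_2(X)\cong\ZZ$, the class $C*C$ is a positive multiple of $H^{n-2}$, and theorem \ref{thm-main} applies. If $E$ is stable and $r\geq2$, then some $\Phi(v_i)_t$ is proper, since otherwise $\delta_C$ would vanish identically. So the right hand side in the theorem is positive.
\end{proof}

The same right hand side bounds the size of a stable bundle in any dimension. By a \emph{twist} of $E$ we mean the bundle obtained by adding one integer linear function on $N_\RR$ to all Chern roots. A twist changes neither the Chern classes nor $\delta_C$.

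\begin{theorem}[Boundedness] \label{thm-bounded}
Let $C$ be a tropical curve and let $C'$ be a tropical curve containing every $v_\rho$. Then every $C$-stable tropical vector bundle $E=(M,\Phi)$ satisfies
$$\sum_\rho\width\Phi(v_\rho)\leq\tfrac12\,\Delta(E)\cdot(C*C').$$
Now fix $r$, $c_1$ and $c_2$, and let $M$ be arbitrary. Up to twists, the $C$-stable bundles with these invariants have only finitely many systems of Chern roots and only finitely many rank functions $(t_\rho)_\rho\mapsto\rk\bigvee_\rho\Phi(v_\rho)_{t_\rho}$.
\end{theorem}
\begin{proof}
The width of $\Phi(v_\rho)$ is the number of integers $t$ for which $\Phi(v_\rho)_t$ is proper. For these we have $\delta_C(\Phi(v_\rho)_t)\geq1$, so theorem \ref{thm-main} gives the inequality.

The class $c_1$ determines the function $\tr\Phi$ up to an integer linear function, and the twist by $u$ adds $ru$ to it. After a twist, $\tr\Phi$ therefore lies in a fixed finite set. By the bound on the widths, the weights of all $\Phi(v_\rho)$ then lie in a fixed finite set of integers. This leaves finitely many possibilities for the maps $u_\sigma$ and for the rank function.
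\end{proof}

We finish this section with the case of vanishing discriminant:

\begin{theorem}[Vanishing discriminant] \label{thm-equality}
Let $C=(v_i)$ be a tropical curve that spans $N_\RR$, and let $E$ be $C$-semistable. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta(E)=0$.
\item[(b)] There are a piecewise linear function $g$ on $\Sigma$ and linear functions $u_1,\ldots,u_r$ on $N_\RR$ such that the Chern roots of $E$ are $g+u_1,\ldots,g+u_r$ everywhere.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $q(v)=|\Phi(v)|^2$.

$(b)\Rightarrow(a)$: Here $q$ is a quadratic form on all of $N_\RR$. Its class vanishes because linear functions give principal divisors.

$(a)\Rightarrow(b)$: Let $w\in N$ and $C'=(w,-w)$. In the proof of theorem \ref{thm-main} we have $0=Q(Y)\leq Q(\PP^1\times\PP^1)\leq0$, however far we blow up. So every term $\Theta$ in \eqref{eq-blowup} vanishes.

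The boundary curves through or over the node labelled $(v_i,w)$ correspond to coprime pairs $(s,t)$ of non-negative integers and have labels $sv_i+tw$. Every such pair occurs after sufficiently many blow-ups. We apply the second part of corollary \ref{cor-three} at each blow-up. By induction, the pairing for two equal or intersecting curves of this kind is given by the bilinear form on $\ZZ^2$ whose Gram matrix is that of $\Phi(v_i),\Phi(w)$. By homogeneity we obtain
\begin{equation} \label{eq-quadratic}
q(w+sv_i)=q(w)+2s\pair{\Phi(v_i)}{\Phi(w)}+s^2q(v_i)
\end{equation}
for all $w\in N_\QQ$ and all rational $s\geq0$. So $q$ is a polynomial of degree at most two on every line in $N_\QQ$ parallel to some $v_i$. The $v_i$ span, so by interpolation $q$ is a polynomial. Being homogeneous, it is a quadratic form.

Fix a maximal cone $\sigma$ with basis $b$ and put $u=u_\sigma$. Order $b$ so that $u_1\geq\ldots\geq u_r$ on a full-dimensional subcone $\sigma'$, and let $\pi=\pi_b$. The identity $q=|u|^2$ holds on $\sigma$, hence everywhere. So \eqref{eq-quadratic} gives
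$$\pair{\Phi(v_i)}{\Phi(w)}=\pair{u(v_i)}{u(w)}\qquad\text{for all }w\in N_\QQ.$$
By lemma \ref{lemma-retraction} (c) we get $\pair{\pi\Phi(v_i)}{u(w)}=\pair{u(v_i)}{u(w)}$ for rational $w\in\sigma'$, and by linearity for all $w$. Taking $w=v_i$ and using $|\pi\Phi(v_i)|^2=q(v_i)=|u(v_i)|^2$, we find $|\pi\Phi(v_i)-u(v_i)|=0$.

For arbitrary $w\in N_\QQ$, lemma \ref{lemma-retraction} (b) now yields
$$\pair{u(v_i)}{\pi\Phi(w)}\geq\pair{u(v_i)}{u(w)}\qquad\text{for all }i.$$
Both sides sum to zero over $i$, so all of these are equalities. As the $v_i$ span, we may replace $v_i$ by $w$, and as before $|\pi\Phi(w)-u(w)|=0$. Thus the weights of $\Phi(w)$ are $g(w)+u_k(w)$ with $g=(\tr\Phi-\sum_ku_k)/r$. By continuity this holds on $N_\RR$.
\end{proof}

\begin{remark}
For algebraic vector bundles the inequality $\Delta\cdot H^{n-2}\geq0$ goes back to Bogomolov \cite{B79}. For this and for boundedness we refer to \cite{HL10} and, in positive characteristic, to \cite{L04}. These results do not apply to non-realizable matroids. The Chern class inequalities for tropical vector bundles that we know of assume positivity instead of stability, see \cite{LS26} and \cite{S26}. Tropical vector bundles with trivial Chern classes are studied without a stability assumption in \cite{C26}.
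\end{remark}

\section{Modular matroids} \label{sec-modular}

For $n\geq3$ the class $H^{n-2}$ need not be proportional to a sum $C_{H^{n-1}}*C'$. In this section we show that $\Delta(E)\cdot H^{n-2}\geq0$ still holds for modular matroids, but not for all matroids. The key step is a Hodge index theorem for maps into a \emph{Hadamard space}, i.e.\ a complete CAT(0) space.

\begin{notation} \label{not-weights}
Let $H$ be ample. Choosing the origin in the interior of its polytope, we write its class as $\sum_ih_iD_i$ with rational $h_i>0$. In this section the indices $i,j,k$ run over the rays of $\Sigma$. We put
$$m_i=h_i\,D_i\cdot H^{n-1},\qquad m_{ij}=h_ih_j\,D_i\cdot D_j\cdot H^{n-2}.$$
Then $\sum_jm_{ij}=m_i>0$. For $i\neq j$ the number $m_{ij}$ is positive if the two rays span a cone of $\Sigma$, and zero otherwise. For a family $f=(f_i)$ of points in a metric space let
$$I(f)=\sum_{i<j}m_{ij}\,d(f_i,f_j)^2.$$
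If the metric has the form $d(x,y)^2=|x|^2+|y|^2-2\pair xy$, with a symmetric pairing and $|x|^2=\pair xx$, then
\begin{equation} \label{eq-energy}
I(f)=\sum_im_i|f_i|^2-\sum_{i,j}m_{ij}\pair{f_i}{f_j}.
\end{equation}
\end{notation}

\begin{theorem}[Hodge index theorem for Hadamard spaces] \label{thm-hadamard}
For every family $f=(f_i)$ of points in a Hadamard space $Z$ we have
$$\inf_{z\in Z}\sum_im_i\,d(f_i,z)^2\leq I(f).$$
\end{theorem}
\begin{proof}
For $Z=\RR$ and $D=\sum f_ih_iD_i$ the claim is the usual Hodge index inequality $(D^2\cdot H^{n-2})\,H^n\leq(D\cdot H^{n-1})^2$, by \eqref{eq-energy}. So it also holds for $Z=\RR^2$. For general $Z$ we use induction on $n$.

Let $n=2$ and order the rays cyclically. We apply Reshetnyak's majorization theorem \cite{R68} to the closed geodesic polygon with vertices $f_i$. It provides points $g_i\in\RR^2$ with $d(g_i,g_{i+1})\leq d(f_i,f_{i+1})$ and a $1$-Lipschitz map from their convex hull to $Z$ that sends $g_i$ to $f_i$. Let $\bar g$ be the barycenter of the $g_i$ with masses $m_i$, and let $z$ be its image. Then
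$$\sum_im_i\,d(f_i,z)^2\leq\sum_im_i\,d(g_i,\bar g)^2\leq I(g)\leq I(f).$$

Now let $n\geq3$ and put $m_{ijk}=h_ih_jh_k\,D_i\cdot D_j\cdot D_k\cdot H^{n-3}$. These numbers are symmetric, they are non-negative for distinct indices, and $\sum_km_{ijk}=m_{ij}$.

Let $Z_k$ be the completed tangent cone of $Z$ at $f_k$. It is a Hadamard space \cite[II.3.19]{BH99}, and its metric comes from the pairing $\pair\xi\eta=|\xi||\eta|\cos\angle(\xi,\eta)$. Write $d_{ij}=d(f_i,f_j)$, and let $\xi_i^k\in Z_k$ be the vector of length $d_{ik}$ that points to $f_i$. Angle comparison gives
$$2\pair{\xi_i^k}{\xi_j^k}\geq d_{ik}^2+d_{jk}^2-d_{ij}^2,$$
with equality if two of the indices coincide. Hence
\begin{equation} \label{eq-bochner}
\sum_{i,j,k}m_{ijk}\pair{\xi_i^k}{\xi_j^k}\geq\frac12\sum_{i,j,k}m_{ijk}\big(d_{ik}^2+d_{jk}^2-d_{ij}^2\big)=I(f).
\end{equation}

The invariant divisors of the toric variety $D_k$ are the non-empty intersections $D_i\cap D_k$ with $i\neq k$. Write $H|_{D_k}=\sum_ih_i'\,(D_i\cap D_k)$ with $h_i'>0$. We apply the induction hypothesis on $D_k$ to the points $(h_i/h_i')\,\xi_i^k$ of the cone $Z_k$, expand both sides using \eqref{eq-energy} and multiply by $h_k$. Since $\xi_k^k=0$, the result is
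$$\sum_{i,j}m_{ijk}\pair{\xi_i^k}{\xi_j^k}\leq\sup_{\zeta_k\in Z_k}\Big(2\sum_im_{ik}\pair{\xi_i^k}{\zeta_k}-m_k|\zeta_k|^2\Big).$$
For $\zeta=(\zeta_k)$ put $L(\zeta)=\sum_{i,k}m_{ik}\pair{\xi_i^k}{\zeta_k}$ and $\|\zeta\|^2=\sum_km_k|\zeta_k|^2$. Summing over $k$ and using \eqref{eq-bochner} we obtain
\begin{equation} \label{eq-gradient}
I(f)\leq\sup_\zeta\big(2L(\zeta)-\|\zeta\|^2\big).
\end{equation}

Give the set of all families the complete metric $d(f,g)^2=\sum_im_i\,d(f_i,g_i)^2$, and fix $0<\lambda<1$. We claim that for every $f$ with $I(f)>0$ there is an $f'$ with
\begin{equation} \label{eq-descent}
\sqrt{I(f')}<\sqrt{I(f)}-\lambda\,d(f,f').
\end{equation}
By \eqref{eq-gradient} and homogeneity there is a $\zeta$ with $\|\zeta\|=1$ and $L(\zeta)>\lambda\sqrt{I(f)}$. By density we may assume that each $\zeta_k$ is the initial velocity of a geodesic $f_k(t)$. Then $d(f,f(t))=t$ for small $t>0$. If $d_{ik}>0$, we use the triangle inequality through the midpoint of $f_i$ and $f_k$ and the first variation formula \cite[II.3.6]{BH99}. This gives
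$$d(f_i(t),f_k(t))^2\leq d_{ik}^2-2t\big(\pair{\xi_i^k}{\zeta_k}+\pair{\xi_k^i}{\zeta_i}\big)+o(t).$$
For $d_{ik}=0$ this holds as well, as the left hand side is $O(t^2)$. So $I(f(t))\leq I(f)-2tL(\zeta)+o(t)$, and $f'=f(t)$ satisfies \eqref{eq-descent} for small $t$.

Finally let $f$ be arbitrary. Ekeland's variational principle \cite{E74}, applied to the continuous non-negative function $\sqrt I$, gives a family $g$ with
$$\sqrt{I(g)}+\lambda\,d(f,g)\leq\sqrt{I(f)}\quad\text{and}\quad\sqrt{I(g')}\geq\sqrt{I(g)}-\lambda\,d(g,g')\ \text{ for all }g'.$$
By \eqref{eq-descent} we must have $I(g)=0$. The graph of adjacent rays is connected, so all $g_i$ equal one point $z$. Hence $\lambda^2\sum_im_i\,d(f_i,z)^2\leq I(f)$, and we let $\lambda$ tend to $1$.
\end{proof}

\begin{remark}
The case $n=2$ is a weighted form of Gromov's Wirtinger inequality \cite{G01}. The induction is modelled on the Bochner method of Shenfeld and van Handel for real valued functions \cite{SvH19}. The passage to tangent cones is taken from the nonlinear version of Garland's method in \cite{IN05}.
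\end{remark}

\begin{theorem}[Bogomolov inequality for modular matroids] \label{thm-modular}
Let $M$ be modular and let $E=(M,\Phi)$ be $H$-semistable for an ample divisor $H$. Then $\Delta(E)\cdot H^{n-2}\geq0$.
\end{theorem}
\begin{proof}
Put $d(\varphi,\psi)^2=|\varphi|^2+|\psi|^2-2\pair\varphi\psi$ on $B(M)$. By lemma \ref{lemma-retraction} we have $d(\varphi,\psi)=\max_b|\pi_b\varphi-\pi_b\psi|$, so $d$ is a pseudometric. Let $Z$ be the completion of the associated metric space. We show that $Z$ is a Hadamard space by the argument of Bruhat and Tits for buildings.

First, any two maximal flags of flats $(F_l)$ and $(G_k)$ have a common basis. Indeed, for each $k$ pick $b_k\in(F_l\cap G_k)\setminus G_{k-1}$ with $l$ minimal. By modularity the chain $k\mapsto F_l\cap G_k$ goes up in steps of rank at most one. So $F_l$ contains $l$ of the $b_k$, and they span it.

Any two filtrations are therefore of the form $\varphi=b(x)$ and $\psi=b(y)$. By \eqref{eq-basis} the segment from $x$ to $y$ gives a geodesic between them. Let $\mu=b((x+y)/2)$ be its midpoint, and order $b$ so that $x+y$ is decreasing. For every $\chi\in B(M)$, lemma \ref{lemma-retraction} and the parallelogram law give
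$$d(\chi,\mu)^2=\Big|\pi_b\chi-\frac{x+y}2\Big|^2\leq\frac12d(\chi,\varphi)^2+\frac12d(\chi,\psi)^2-\frac14d(\varphi,\psi)^2.$$
This inequality characterizes CAT(0) spaces among geodesic spaces, and the completion of a CAT(0) space is CAT(0) \cite[II.1.9 and II.3.11]{BH99}.

Now let $f_i=\Phi(v_i/h_i)$, where $v_i$ is the generator of the $i$-th ray. By lemma \ref{lemma-delta} and semistability we have
$$\sum_im_i\pair{f_i}\psi=\sum_i(D_i\cdot H^{n-1})\pair{\Phi(v_i)}\psi\leq0\qquad\text{for all }\psi\in B(M).$$
Hence $\sum_im_i\,d(f_i,z)^2\geq\sum_im_i|f_i|^2$ for all $z\in B(M)$, and by density for all $z\in Z$. Theorem \ref{thm-hadamard} gives $I(f)\geq\sum_im_i|f_i|^2$. By \eqref{eq-disc} and \eqref{eq-energy} the difference of the two sides is $\Delta(E)\cdot H^{n-2}$.
\end{proof}

\begin{remark}
The matroid of all lines in a vector space is modular. So theorem \ref{thm-modular} contains the known Bogomolov inequality for toric vector bundles, over any field. Our proof uses only Minkowski's inequality for polygons and metric geometry. Tipler \cite{T26} derived inequalities for polytopes from the Bogomolov inequality and asked for a direct convex geometric approach to them.
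\end{remark}

The following example shows that modularity cannot be dropped from theorem \ref{thm-modular}. In other words, $C*C'$ cannot be replaced by $H^{n-2}$ in theorem \ref{thm-main}.

\begin{example} \label{ex-nine}
We construct an $H$-stable tropical vector bundle on a ninefold with $\Delta(E)\cdot H^7<0$.

Choose four lines in $V=\QQ^3$ of which any three span $V$. Let
$$W=(V\otimes V\otimes V\otimes\QQ^6)\oplus\QQ^{11},\qquad r=\dim W=173.$$
Replacing one of the three factors $V$ by one of the four lines gives twelve subspaces $A_\rho$ of the first summand, each of dimension $54$. We index them by the twelve rays of $(\PP^3)^3$, factor by factor. Let $\mathcal L$ be the set of subspaces $(A_\rho+A_{\rho'})^\perp\subseteq W^*$ with $\rho\neq\rho'$. Choose $r$ general vectors in each $L\in\mathcal L$, let $M$ be the matroid of all these vectors, and identify flats with their spans. Each $A_\rho^\perp$ is a sum of members of $\mathcal L$, hence a flat, and $M$ has rank $r$. Two of the $A_\rho^\perp$ intersect in a member of $\mathcal L$, so they have a common basis in $M$.

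Let $X\to(\PP^3)^3$ be given by the stellar subdivisions of all cones of dimension at least three, in order of decreasing dimension. Then no cone contains more than two of the old rays. On an old ray $\rho$ give $A_\rho^\perp$ weight $1$, and let all other weights on old and new rays be zero. This defines a tropical vector bundle $E$ on $X$.

Let $H_0$ be the pull-back of $\calO(1,1,1)$. The centers of the blow-ups have codimension at least three, so the following numbers for old rays can be computed on $(\PP^3)^3$. We have $D_\rho\cdot H_0^8=560$. The number $D_\rho\cdot D_{\rho'}\cdot H_0^7$ is $140$ for rays of the same factor and $210$ otherwise. Moreover
$$\pair{\Phi(v_\rho)}{\Phi(v_{\rho'})}=173\dim(A_\rho\cap A_{\rho'})-54^2.$$
This dimension is $54$ for $\rho=\rho'$, it is $0$ for distinct rays of one factor, and it is $18$ otherwise. So \eqref{eq-disc} gives
$$\Delta(E)\cdot H_0^7=54^2\cdot26880-173\cdot453600=-90720.$$

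Let $C=C_{H_0^8}$. For a flat $F$ with annihilator $K\subseteq W$ we have
$$\delta_C(F)=560\,\big(648\dim K-173\,(s_1+s_2+s_3)\big),$$
where $s_\nu$ is the sum of the numbers $\dim(K\cap A_\rho)$ over the rays of the $\nu$-th factor. We claim that $\delta_C(F)>0$ for all proper flats.

First let $F$ be a sum of members of $\mathcal L$. Then $0\neq K\subseteq A+A'$ for two of the twelve subspaces. It suffices to show $s_1+s_2+s_3\leq\frac{56}{15}\dim K$, because $\frac{56}{15}<\frac{648}{173}$. Any three subspaces of one factor are independent, so always $s_\nu\leq\frac43\dim K$. If $A$ and $A'$ belong to the same factor, say the first, then $s_1\leq\dim K$ and we are done.

Otherwise let $A$ belong to the first factor and $A'$ to the second. Let $a$, $a'$ and $c$ be the dimensions of the intersections of $K$ with $A$, $A'$ and $A\cap A'$. The other three subspaces of the first factor meet $K$ only inside $A'$. Independence of triples in $K\cap A'$ gives
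$$s_1-a\leq a'\qquad\text{and}\qquad2(s_1-a)+3c\leq3a'.$$
Hence $5s_1\leq5a+7a'-6c$. Adding the symmetric inequality for $s_2$ we get $s_1+s_2\leq\frac{12}5(a+a'-c)\leq\frac{12}5\dim K$, and $\frac{12}5+\frac43=\frac{56}{15}$.

Now let $F$ be any proper flat, and let a basis of $F$ contain $y_L$ of the vectors chosen in $L$. The point $y=(y_L)$ lies in the polymatroid polytope
$$P=\Big\{y\geq0\ \Big|\ \sum_{L\in\mathcal S}y_L\leq\dim\sum_{L\in\mathcal S}L\ \text{ for all }\mathcal S\subseteq\mathcal L\Big\}.$$
As the vectors are general, Rado's theorem on independent transversals gives
$$\rk(F\vee A_\rho^\perp)=\min_{\mathcal S\subseteq\mathcal L}\Big(\dim\Big(A_\rho^\perp+\sum_{L\in\mathcal S}L\Big)+\sum_{L\notin\mathcal S}y_L\Big).$$
So $\delta_C(F)$ is the value at $y$ of a concave function on $P$. By the greedy algorithm, the vertices of $P$ correspond to sums of members of $\mathcal L$. Hence this function is non-negative on $P$, and it is positive at all vertices whose coordinate sum is neither $0$ nor $r$.

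Suppose it vanishes at $y$. Then it vanishes on the smallest face of $P$ containing $y$. As $\sum y_L<r$, the origin is a vertex of this face, so the face is cut out by coordinate hyperplanes. As $y\neq0$, the face then contains the vertex belonging to a single member of $\mathcal L$. This is a contradiction.

So $E$ is $C$-stable. As $M$ has finitely many flats, all the strict inequalities above persist for ample rational classes $H$ close to $H_0$. A multiple of such a class gives the desired example.
\end{example}

\begin{remark}
We do not know whether $\Delta(E)\cdot H^{n-2}\geq0$ holds for all $H$-semistable tropical vector bundles when $3\leq n\leq8$.
\end{remark}

\section{Algebraic vector bundles on a toric variety} \label{sec-algebraic}

Theorem \ref{thm-main} allows every movable class as a polarization. In this section we show that its conclusion also holds for algebraic vector bundles, with no torus action on the bundle. The first half of the proof is a logarithmic version of the Grauert--M\"ulich argument (cf. \cite[section 3.1]{HL10}).

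\begin{theorem}[Bogomolov inequality for movable classes] \label{thm-movable}
Let $\alpha\neq0$ be a movable curve class on the complex toric variety $X$. Let $\calF$ be an algebraic vector bundle on $X$ that is slope semistable with respect to $\alpha$. Then
$$\Delta(\calF)\cdot(C_\alpha*C')\geq0$$
for every tropical curve $C'$.
\end{theorem}
\begin{proof}
Let $C=C_\alpha=(v_1,\ldots,v_p)$, so $p\geq2$. For an integer $m\geq1$ consider
$$g:T\times\PP^1\to X,\qquad g(t,z)=t\cdot\gamma_C(z)^m.$$
This is a family of curves of class $m\alpha$. Let $a_1\geq\ldots\geq a_r$ be the splitting type of $\calF$ on its general member. We first show that
\begin{equation} \label{eq-gaps}
a_k-a_{k+1}\leq p-2\qquad\text{for all $k$ and all $m$.}
\end{equation}
Suppose this fails for some $k$. Over a dense open subset of $T$ the first $k$ summands then form a subbundle $\calG\subseteq g^*\calF$. A local vector field $\xi$ on $\PP^1$ that vanishes at the $z_i$ lifts to the regular vector field $(-m\,d\log\gamma_C(\xi),\xi)$ on $T\times\PP^1$. This lift annihilates all functions pulled back from $X$. Differentiation along such lifts therefore gives an $\calO$-linear map
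$$\calG\otimes\calO_{\PP^1}(2-p)\to g^*\calF/\calG.$$
It vanishes because $a_k+2-p>a_{k+1}$.

In the coordinates $(g,z)$ on $T\times(\PP^1\setminus\{z_i\})$ this says that $\calG$ does not depend on $z$. So $\calG$ agrees generically with the pull-back of a saturated subsheaf $\calF'\subseteq\calF$. The sheaf $\calF'$ is a subbundle outside a closed set of codimension at least two. The general curve of our family misses this set, because it is a general translate of a curve in $T$ that meets the boundary only in finitely many points of orbits of codimension one. Hence $m\,c_1(\calF')\cdot\alpha=a_1+\ldots+a_k$, and $\calF'$ destabilizes $\calF$. This proves \eqref{eq-gaps}.

Now let $f:Y\to X$ be as in definition \ref{def-sum}. Let $f_m:Y\to X$ be the morphism extending $t\cdot f^m$ for a general $t\in T$. By \eqref{eq-pullback} we have $f_m^*D_\rho=m\,f^*D_\rho$. The $D_\rho$ generate the Chow ring of $X$, so
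$$\Delta(f_m^*\calF)=m^2\,\Delta(\calF)\cdot(C*C').$$
Let $\Gamma=\PP^1\times\{z'\}$ and $\Gamma'=\{z\}\times\PP^1$ be general fibers in $Y$. We split $f_m^*\calF$ on the projective line over the function field $\CC(z')$ and saturate. This gives a filtration of $f_m^*\calF$ with torsion free quotients of rank one whose first Chern classes $\eta_k$ satisfy $\eta_k\cdot\Gamma=a_k$. Put $a_k'=\eta_k\cdot\Gamma'$.

Torsion free sheaves of rank one have $c_2\geq0$. Every divisor class $\eta$ on a blow-up of $\PP^1\times\PP^1$ satisfies $\eta^2\leq2(\eta\cdot\Gamma)(\eta\cdot\Gamma')$. Hence
\begin{align*}
-\Delta(f_m^*\calF)&\leq\sum_{k<l}(\eta_k-\eta_l)^2\leq2\sum_{k<l}(a_k-a_l)(a_k'-a_l')\\
&=2\sum_{k=1}^{r-1}(a_k-a_{k+1})\big(r(a_1'+\ldots+a_k')-k(a_1'+\ldots+a_r')\big).
\end{align*}
The sum $a_1'+\ldots+a_r'$ is a fixed multiple of $m$. The sum $a_1'+\ldots+a_k'$ is the degree of a subbundle of $f_m^*\calF|_{\Gamma'}$. As $\calF$ is a subbundle of a fixed direct sum of line bundles, this degree is at most a constant times $m$. Together with \eqref{eq-gaps} we obtain $m^2\,\Delta(\calF)\cdot(C*C')\geq-cm$ with a constant $c$ that does not depend on $m$. Letting $m$ tend to infinity finishes the proof.
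\end{proof}

\begin{remark}
In ``classical'' algebraic geometry the Bogomolov inequality for arbitrary movable classes is known on surfaces \cite[theorem 5.1]{GKP16}. In higher dimension one must first find a surface class to pair with $\alpha$. This has been done for special classes $\alpha$ (see \cite{PRT25} and the discussion in \cite{RT22}). On a toric variety, theorem \ref{thm-movable} provides such surface classes for every movable $\alpha$.
\end{remark}

\end{document}
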